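\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\sumx}{\sideset{}{^\star}\sum}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the hybrid Weyl-type bound]{A short proof of the hybrid Weyl-type bound for $p$-power twists of $\mathrm{GL}(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Luo, and Qi proved that the twist of a holomorphic newform $g$ by a primitive character $\chi$ modulo $q=p^{\gamma}$ satisfies
\[
L(1/2+it,g\otimes\chi)\ll_{g,p,\varepsilon}((1+|t|)q)^{1/3+\varepsilon}.
\]
We give a short proof of their theorem, with the same dependence on $p$ and with a logarithm in place of the $\varepsilon$-th power. The proof consists of one Cauchy inequality, against a compactly supported Poincar\'e series, and one Poisson summation. It uses no $\delta$-method, Vorono\"i formula, Bessel function, or spectral theory.
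\end{abstract}

\subjclass[2010]{11F66}
\keywords{$L$-functions, subconvexity, Poincar\'e series}
\maketitle

\section{Introduction}

\subsection*{Backgrounds}

For a fixed cusp form $g$ and a primitive character $\chi$ modulo $q$, convexity gives $L(1/2+it,g\otimes\chi)\ll((1+|t|)q)^{1/2+\varepsilon}$. A bound with $1/3$ in place of $1/2$ is said to be of Weyl type.

In the $t$-aspect, Good \cite{Good} used spectral theory to prove
\begin{equation}\label{1eq: Good}
L(1/2+it,g)\ll_{g,\varepsilon}(1+|t|)^{1/3+\varepsilon}
\end{equation}
for holomorphic $g$ of level one. Jutila \cite{Jut87} found a second proof, based on Farey fractions and Vorono\"i summation, which Booker, Milinovich, and Ng \cite{BMN} extended to every level. Shorter proofs were then obtained with the trivial $\delta$-method by Aggarwal \cite{Agg}, and with the Bessel $\delta$-method by Aggarwal, Holowinsky, Lin, and Qi \cite{AHLQ}. The latter method has recently been carried over to imaginary quadratic fields \cite{GLiQ}.

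In the $q$-aspect, with $q=p^{\gamma}$, the Weyl-type bound is due to Blomer and Mili\'cevi\'c \cite{BM}, who developed a $p$-adic form of Jutila's argument. Munshi and Singh \cite{MS} gave a proof by the circle method, and Dasgupta \cite{Das} established a $q$-analogue of Good's second moment estimate.

Gao, Luo, and Qi \cite{GLQ} reached Weyl strength in both aspects at once by combining \cite{AHLQ} with \cite{MS}. For a holomorphic newform $g$ of level $M$, and for $(p,2M)=1$, their main theorem is
\begin{equation}\label{1eq: GLQ}
L(1/2+it,g\otimes\chi)\ll_{g,\varepsilon}(1+|t|)^{1/3+\varepsilon}p^{(\gamma-\lfloor\gamma/3\rfloor)/2+\varepsilon\gamma}.
\end{equation}
We know of no other proof of \eqref{1eq: GLQ} in the literature. This note gives a much simpler one.

\subsection*{Main results}

Throughout, $g$ is a holomorphic cusp form for $\Gamma_0(M)$ of weight $k\geqslant1$ and nebentypus $\xi$, written as
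\[
g(z)=\sum_{n=1}^{\infty}\lambda_g(n)n^{(k-1)/2}e(nz),\qquad e(z)=e^{2\pi iz}.
\]
The character $\chi$ is primitive modulo a prime power $q$, and
\[
q=p^{\gamma},\qquad R=p^{\lfloor\gamma/3\rfloor},
\]
so that $R^3\mid q$. We write $L(s,g\otimes\chi)$ for the continuation of $\sum\lambda_g(n)\chi(n)n^{-s}$.

\begin{thm}\label{thm: L}
Suppose that $g$ is a normalized newform and that $p\nmid M$. For all real $t$,
\begin{equation}\label{1eq: L}
L(1/2+it,g\otimes\chi)\ll_g(1+|t|)^{1/3}p^{(\gamma-\lfloor\gamma/3\rfloor)/2}\log\big((2+|t|)q\big).
\end{equation}
\end{thm}

The implied constant does not depend on $p$, so \eqref{1eq: L} contains \eqref{1eq: GLQ}. As in \cite{GLQ}, the theorem comes from a bound for exponential sums. In that bound $g$ need not be a newform, and $p$ may be any prime.

\begin{thm}\label{thm: S}
Let $N,T\geqslant1$ and $\theta\in\BR$. Put $f(x)=T\phi(x/N)+\theta x$, where $\phi$ is a smooth real function on $(1/2,5/2)$ with $|\phi''|\gg1$ and $\phi^{(j)}\ll_j1$ for $j\geqslant1$. Let $V$ be smooth and supported in $[2/3,7/3]$, with $V^{(j)}\ll_j1$ for $j\geqslant0$. Then the sum
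\[
S(N)=\sum_{n=1}^{\infty}\lambda_g(n)\chi(n)e(f(n))V\Big(\frac nN\Big)
\]
satisfies
\begin{equation}\label{1eq: S}
S(N)\ll T^{1/3}(q/R)^{1/2}N^{1/2}+\frac{N}{T^{1/6}R^{1/2}}.
\end{equation}
The implied constant depends only on $g$ and on the constants in the hypotheses on $\phi$ and $V$.
\end{thm}

Because \eqref{1eq: S} is uniform in $\theta$, the smoothness of $V$ can be dropped at the cost of a logarithm.

\begin{cor}\label{cor}
Let $V$ be any function on $\BR$ with support in $[1,2]$ and total variation $O(1)$, such as the indicator function of an interval. Then \eqref{1eq: S} holds with its right-hand side multiplied by $\log2N$.
\end{cor}

This contains the second theorem of Gao, Luo, and Qi \cite[Theorem 1.2]{GLQ}. It also removes the factors $1+\varDelta/T$ which appear there for weights with $V^{(j)}\ll_j\varDelta^j$.

The idea of the proof is as follows. The sum $S(N)$ is a weighted integral of $g$ along the closed horocycle of height $1/N$. We regard $g$ as a function on $\Gamma_0(MR^2)\backslash\SL_2(\BR)$, thicken the horocycle by $T^{-2/3}$ in the lower triangular direction, and remove $g$ by the Cauchy inequality. This leaves a diagonal term and a finite sum over moduli $c\leqslant N/T^{2/3}$ divisible by $MR^2$. After Poisson summation, each modulus is estimated on its own, by a quadratic congruence and a second derivative test. Theorem \ref{thm: S} uses nothing about $g$ beyond its modularity, its Fourier expansion, and the boundedness of $(\mathrm{Im}\,z)^{k/2}g(z)$.

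\subsection*{Comparison with earlier work}

The proof in \cite{GLQ} passes through the Bessel $\delta$-identity, the Vorono\"i formula, an average over auxiliary primes, Poisson summation, the Cauchy inequality with the Rankin--Selberg bound, and a second Poisson summation. Here that chain is replaced by Lemma \ref{lem: key} and formula \eqref{4eq: A}. The case analysis of character sums in \cite[Lemma 5.1]{GLQ} is replaced by Lemma \ref{lem: C}, and the integral estimate imported from \cite[Lemma 5.5]{AHLQ} by Lemma \ref{lem: J}. We arrived at Lemma \ref{lem: key} by letting the auxiliary primes of \cite{AHLQ,GLQ} tend formally to infinity. Our parameters $T^{2/3}$ and $R^2$ are those of \cite{AHLQ,MS,GLQ}, and the linear term $\theta x$ already appears in \cite{AHLQ}.

Several other ideas are borrowed. Lemma \ref{lem: key} stands in for a second moment over a spectral family, and its proof is the classical unfolding behind the Petersson and Kuznetsov formulas. That a spectral second moment yields the exponent $1/3$ in the $t$-aspect was shown, for Maass forms of level one, by Jutila \cite{Jut04}. The device of viewing a form at a higher level goes back to Iwaniec \cite{Iw}. Second moments of twists over the forms of a given level were studied by Bykovski\u{\i} \cite{Byk}, Blomer and Harcos \cite{BH}, and Khan \cite{Khan}. Khan's treatment of prime moduli, by Poisson summation in both variables of the Petersson formula, is the closest to our \S\ref{sec: Poisson}. Thickening a period before applying the Cauchy inequality is in the spirit of Venkatesh \cite{Ven}. The neighborhood that we use is a slice of the archimedean analogue of $\Gamma_0(K)$ in the theory of analytic newvectors of Jana and Nelson \cite{JN}; see \cite{BJN} for an application of that theory to Weyl-type bounds. Lemmas \ref{lem: phase} and \ref{lem: C} are standard stationary phase arguments, real and $p$-adic respectively.

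\subsection*{Notation}

A star on a sum restricts it to reduced residue classes. The Fourier transform is $\widehat E(\alpha)=\int E(x)e(-\alpha x)\,\nd x$. Implied constants may depend on $g$ and on the constants in the hypotheses of Theorem \ref{thm: S}, but never on $p$, $\gamma$, $\chi$, $N$, $T$, $\theta$, or the parameter $K$ below.

\section{Preliminaries}

\subsection{Cusp forms on the group}

Let $G=\SL_2(\BR)$. For $h\in G$ with bottom row $(w,v)$, put $\varphi(h)=(v+iw)^{-k}g(hi)$. Since $g$ is cuspidal, $|\varphi(h)|=(\mathrm{Im}\,hi)^{k/2}|g(hi)|$ is bounded. Moreover
\[
\varphi(\sigma h)=\xi(\sigma)\varphi(h)\quad\text{for }\sigma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(M),\qquad\text{where }\xi(\sigma)=\xi(d).
\]
On the set $v\neq0$ we use the coordinates
\[
[x,v,w]=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1/v&0\\w&v\end{pmatrix},
\]
in which $\nd h=\nd x\,\nd v\,\nd w$ is a Haar measure. The Fourier expansion of $g$ reads
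\begin{equation}\label{2eq: Fourier}
\varphi([x,v,w])=(v+iw)^{-k}\sum_{n=1}^{\infty}\lambda_g(n)n^{(k-1)/2}\exp\Big(-\frac{2\pi n}{v(v+iw)}\Big)e(nx),
\end{equation}
and matrix multiplication gives, for $u=cx+d\neq0$,
\begin{equation}\label{2eq: action}
\sigma[x,v,w]=[\sigma x,\,uv,\,uw+c/v],\qquad\sigma x=\frac{ax+b}{cx+d}.
\end{equation}

\subsection{A stationary phase lemma}

We say that a smooth real function $\Phi$ has \emph{slope} $Y$ on a set if, on that set, $|\nabla\Phi|\gg Y$ and the partial derivatives of $\Phi$ of each order $j\geqslant1$ are $O_j(Y)$.

\begin{lem}\label{lem: phase}
Let $\mathcal B\subset\BR^n$ be a box with sides of length $O(1)$. Let $\Omega$ be a smooth function supported in $\mathcal B$ whose derivatives of each order $j\geqslant0$ are $O_j(1)$. Put $I=\int\Omega(z)e(\Phi(z))\,\nd z$.

{\rm(1)} If $\Phi$ has slope $Y$ on $\mathcal B$, then $I\ll_j(1+Y)^{-j}$ for every $j\geqslant0$.

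{\rm(2)} Let $Y_1,\dots,Y_n>0$, and write $\|\zeta\|=\sum Y_i|\zeta_i|$ for $\zeta\in\BR^n$. Suppose that $\Phi_{\zeta}(z)=\Phi(z+\zeta)-\Phi(z)$ has slope $\|\zeta\|$ on $\mathcal B\cap(\mathcal B-\zeta)$, uniformly in $\zeta$. Then $I\ll(Y_1\cdots Y_n)^{-1/2}$.
\end{lem}

\begin{proof}
Part (1) is trivial for $Y\leqslant1$. Otherwise, integrate by parts $j$ times with the operator $(2\pi i|\nabla\Phi|^2)^{-1}\nabla\Phi\cdot\nabla$. This operator fixes $e(\Phi)$, and its coefficients and their derivatives are $O(1/Y)$. For (2), apply (1) to the inner integral in
\[
|I|^2=\iint\Omega(z+\zeta)\overline{\Omega(z)}e(\Phi_{\zeta}(z))\,\nd z\,\nd\zeta\ll\int_{\BR^n}\frac{\nd\zeta}{(1+\|\zeta\|)^{n+1}}\ll\frac1{Y_1\cdots Y_n}.\qedhere
\]
\end{proof}

\section{Application of Cauchy inequality}

\begin{lem}\label{lem: key}
Let $N,K\geqslant1$. There are a smooth function $\omega$ on $[1/2,5/2]$, with $|\omega|\gg1$ and $\omega^{(j)}\ll_j1$ for $j\geqslant0$, and a smooth function $W$ supported in $[1/2,2]\times[-1,1]$ and depending only on $k$, with the following property. For any complex numbers $a_n$ supported on $N/2\leqslant n\leqslant5N/2$,
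\begin{equation}\label{3eq: key}
\Big|\sum_n\lambda_g(n)a_n\omega\Big(\frac nN\Big)\Big|^2\ll R^2K\bigg(\sum_n|a_n|^2+\sum_{\substack{0<c\leqslant N/K\\ MR^2\mid c}}|B(c)|\bigg),
\end{equation}
where, with $A(x)=\sum_na_ne(-nx)$ and $ad\equiv1\ (\mathrm{mod}\ c)$,
\begin{equation}\label{3eq: B}
B(c)=\frac1c\,\sumx_{d\,(\mathrm{mod}\,c)}\xi(d)\int A\Big(\frac ac-\frac1{cu}\Big)\overline{A\Big(\frac{u-d}c\Big)}\,W\Big(u,\frac{cK}N\Big)\nd u.
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth function $\Psi(v,w)\geqslant0$ of integral $1$, supported where $|v-1|,|w|\leqslant\kappa$. Here $\kappa\leqslant1/5$ is small in terms of $k$. Let $\Gamma=\Gamma_0(MR^2)$, and let $\Gamma_\infty$ be the group generated by $\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big)$. Define a smooth compactly supported function $F$ on $\Gamma_\infty\backslash G$, and its Poincar\'e series $P$, by
\[
F([x,v,w])=A(x)\Psi\Big(\frac v{\sqrt N},\frac{Kw}{\sqrt N}\Big),\qquad P(h)=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}\xi(\sigma)F(\sigma h).
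\]
The series is locally finite, and both $\varphi P$ and $|P|$ are $\Gamma$-invariant. Now $\varphi$ is bounded, and $\Gamma$ has index $O_M(R^2)$ in $\SL_2(\BZ)$. Hence the Cauchy inequality gives
\begin{equation}\label{3eq: Cauchy}
\Big|\int_{\Gamma\backslash G}\varphi P\Big|^2\ll R^2\int_{\Gamma\backslash G}|P|^2.
\end{equation}
It remains to unfold the two sides.

On the left we use \eqref{2eq: Fourier}, and replace $(v,w)$ by $(\sqrt Nv,\sqrt Nw/K)$. This gives
\begin{equation}\label{3eq: left}
\int_{\Gamma\backslash G}\varphi P=\int_{\Gamma_\infty\backslash G}\varphi F=\frac{\sqrt N}K\sum_n\lambda_g(n)a_n\omega\Big(\frac nN\Big),
\end{equation}
where
\[
\omega(y)=y^{(k-1)/2}\iint\Psi(v,w)\,(v+iw/K)^{-k}\exp\Big(-\frac{2\pi y}{v(v+iw/K)}\Big)\nd v\,\nd w.
\]
Clearly $\omega^{(j)}\ll_j1$ on $[1/2,5/2]$. The factor multiplying $\Psi$ equals $e^{-2\pi y}$ at $(v,w/K)=(1,0)$. So if $\kappa$ is small enough, its real part exceeds $e^{-2\pi y}/2$ on the support of $\Psi$, for all such $y$ and all $K\geqslant1$. Thus $|\omega|\gg1$.

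On the right, $\int_{\Gamma\backslash G}|P|^2=\int_{\Gamma_\infty\backslash G}P\overline F$. By \eqref{2eq: action} and the same rescaling, for fixed $x$ and $\sigma$ we have
\begin{equation}\label{3eq: inner}
\iint F(\sigma[x,v,w])\overline{F([x,v,w])}\,\nd v\,\nd w=\frac NKA(\sigma x)\overline{A(x)}\,W\Big(cx+d,\frac{cK}N\Big),
\end{equation}
where
\[
W(u,y)=\iint\Psi(uv,uw+y/v)\Psi(v,w)\,\nd v\,\nd w.
\]
Since $\kappa\leqslant1/5$, this function vanishes unless $2/3\leqslant u\leqslant3/2$ and $|y|\leqslant3/5$. In particular, only $|c|\leqslant N/K$ can occur.

The cosets $\Gamma_\infty\sigma$ correspond to the coprime pairs $(c,d)$ with $MR^2\mid c$. For $c=0$, only $d=1$ contributes, and it gives $(N/K)W(1,0)\sum|a_n|^2$. For $c\neq0$, the cosets with $d$ in a given class modulo $c$ make up one double coset $\Gamma_\infty\sigma\Gamma_\infty$, and together they contribute
\[
\xi(\sigma)\int_GF(\sigma h)\overline{F(h)}\,\nd h.
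\]
Replacing $\sigma$ by $\sigma^{-1}$ conjugates this expression and changes the sign of $c$. For $c>0$, we integrate \eqref{3eq: inner} over $x\in\BR$ by substituting $x=(u-d)/c$, so that $\sigma x=a/c-1/(cu)$. Altogether,
\begin{equation}\label{3eq: right}
\int_{\Gamma\backslash G}|P|^2=\frac NK\bigg(W(1,0)\sum_n|a_n|^2+2\,\mathrm{Re}\sum_{\substack{0<c\leqslant N/K\\ MR^2\mid c}}B(c)\bigg).
\end{equation}
Inserting \eqref{3eq: left} and \eqref{3eq: right} into \eqref{3eq: Cauchy} proves the lemma.
\end{proof}

\section{Application of Poisson summation}\label{sec: Poisson}

In Lemma \ref{lem: key} we take
\[
a_n=\chi(n)e(\theta n)E(n/N),\qquad E(x)=e(T\phi(x))V(x)/\omega(x),
\]
so that the left-hand side of \eqref{3eq: key} is $|S(N)|^2$. As $\chi$ is primitive, we have $\chi(n)=\tau^{-1}\sum_{r\,(\mathrm{mod}\,q)}\overline\chi(r)e(rn/q)$, where the Gauss sum $\tau$ satisfies $|\tau|^2=q$. Poisson summation then gives
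\begin{equation}\label{4eq: A}
A(x)=\frac N{\tau}\sum_{r\in\BZ}\overline\chi(r)\widehat E\big(N(x-\theta-r/q)\big).
\end{equation}

Fix $c>0$ with $MR^2\mid c$, and put
\[
\ell=(c,q),\qquad c=\ell c_0,\qquad q=\ell q_0,\qquad Z=N/c.
\]
Insert \eqref{4eq: A} for the two factors $A$ in \eqref{3eq: B}, with summation variables $r_1$ and $r_2$. The sums converge absolutely. Collecting terms according to the integers $m_1=aq_0-r_1c_0$ and $m_2=dq_0+r_2c_0$, we obtain
\begin{equation}\label{4eq: B}
B(c)=\frac{N^2}{cq}\sum_{m_1,m_2\in\BZ}\mathfrak C(m_1,m_2)\,\mathcal J\Big(\frac{Zm_1}{q_0}-N\theta,\,-\frac{Zm_2}{q_0}-N\theta\Big),
\end{equation}
where
\begin{align}
\label{4eq: C}\mathfrak C(m_1,m_2)&=\sumx_{d\,(\mathrm{mod}\,c)}\xi(d)\,\overline\chi\Big(\frac{aq_0-m_1}{c_0}\Big)\chi\Big(\frac{m_2-dq_0}{c_0}\Big),\\
\label{4eq: J}\mathcal J(\alpha,\beta)&=\int\widehat E(\alpha-Z/u)\overline{\widehat E(\beta+Zu)}\,W(u,cK/N)\,\nd u.
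\end{align}
In \eqref{4eq: C} we still have $ad\equiv1\ (\mathrm{mod}\ c)$, and $\chi$ is taken to vanish at non-integers.

\subsection{Analysis of the character sum}

\begin{lem}\label{lem: C}
The sum $\mathfrak C(m_1,m_2)$ vanishes unless $m_1m_2\equiv q_0^2\ (\mathrm{mod}\ c_0)$. We always have $|\mathfrak C(m_1,m_2)|\leqslant\ell$. If $q\nmid c$, then $|\mathfrak C(m_1,m_2)|\leqslant4\ell/R$.
\end{lem}

\begin{proof}
In a non-zero term, $r_1=(aq_0-m_1)/c_0$ and $r_2=(m_2-dq_0)/c_0$ are integers prime to $p$. Thus $m_1\equiv aq_0$ and $m_2\equiv dq_0$ modulo $c_0$, which gives the first claim. Since $(c_0,q_0)=1$, it also confines $d$ to one class modulo $c_0$, which gives the second.

Now let $q\nmid c$, so that $p\nmid c_0$ and $p\mid q_0$. We may suppose that $R>1$. We may also suppose that $p\nmid m_1m_2$, since otherwise every term vanishes. As $R^2\mid q$ and $\chi$ is primitive, $\psi(j)=\chi(1+jq/R)$ is a primitive additive character modulo $R$.

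For an integer $j$, replace $d$ by $d(1+jc/R)$ in \eqref{4eq: C}. Because $MR^2\mid c$, this permutes the reduced classes, replaces $a$ by $a(1-jc/R)$, and leaves $\xi(d)$ unchanged. It therefore replaces $r_1$ by $r_1-ajq/R$ and $r_2$ by $r_2-djq/R$. So vanishing terms stay zero, and each other term is multiplied by $\psi(j(a\overline r_1-d\overline r_2))$, where bars denote inverses modulo $R$. After averaging over $j$ modulo $R$, only the terms with $ar_2\equiv dr_1\ (\mathrm{mod}\ R)$ remain.

Multiplied by $c_0$, this condition reads $am_2+dm_1\equiv2q_0$. Multiplied further by $dm_1$, it becomes
\[
(dm_1-q_0)^2\equiv q_0^2-m_1m_2\ (\mathrm{mod}\ R).
\]
The right-hand side is a unit, and a unit has at most four square roots modulo a prime power. Hence $d$ lies in at most four classes modulo $Rc_0$, which leaves at most $4\ell/R$ terms.
\end{proof}

\subsection{Bounds for the integral}

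Let $\delta\in(0,1)$ be a sufficiently small constant, and put
\[
\rho(\alpha)=\Big(1+\frac{|\alpha|}T\Big)^{-2},\qquad
\eta(c)=\begin{cases}Z^{-1/2},&\text{if }Z\leqslant\delta T,\\1,&\text{if }Z>\delta T.\end{cases}
\]

\begin{lem}\label{lem: J}
For all real $\alpha$ and $\beta$,
\[
\mathcal J(\alpha,\beta)\ll\frac{\eta(c)}T\int_{1/2}^2\rho(\alpha-Z/u)\rho(\beta+Zu)\,\nd u.
\]
\end{lem}

\begin{proof}
Since $|\phi''|\gg1$, Lemma \ref{lem: phase} (2) with $n=1$ and $Y_1=T$ gives $\widehat E(\alpha)\ll T^{-1/2}$. When $|\alpha|/T$ exceeds a large constant, Lemma \ref{lem: phase} (1) gives $\widehat E(\alpha)\ll|\alpha|^{-2}$. Thus $\widehat E(\alpha)\ll T^{-1/2}\rho(\alpha)$ for all $\alpha$, and this settles the case $Z>\delta T$.

Let $Z\leqslant\delta T$. A shift by $O(Z)$ changes $\rho$ by a bounded factor, so it is enough to show that
\begin{equation}\label{4eq: J goal}
\mathcal J(\alpha,\beta)\ll T^{-1}Z^{-1/2}\rho(\alpha)\rho(\beta).
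\end{equation}
On opening the two Fourier transforms, $\mathcal J(\alpha,\beta)$ becomes an integral as in Lemma \ref{lem: phase}, over the box $[2/3,7/3]^2\times[1/2,2]$, with phase
\[
\Phi(x,y,u)=T\phi(x)-T\phi(y)+Z(x/u+yu)-\alpha x+\beta y.
\]
Its gradient is
\begin{equation}\label{4eq: gradient}
\nabla\Phi=\big(T\phi'(x)+Z/u-\alpha,\ -T\phi'(y)+Zu+\beta,\ Z(y-x/u^2)\big).
\end{equation}
If $Y=|\alpha|+|\beta|$ exceeds a large constant multiple of $T$, then $\Phi$ has slope $Y$. In that case $\mathcal J(\alpha,\beta)\ll Y^{-4}\ll T^{-4}\rho(\alpha)\rho(\beta)$, which implies \eqref{4eq: J goal}.

Otherwise $\rho(\alpha)\rho(\beta)\gg1$, and \eqref{4eq: J goal} will follow from Lemma \ref{lem: phase} (2) with $\|\zeta\|=T|\zeta_1|+T|\zeta_2|+Z|\zeta_3|$. We check its hypothesis. The derivatives of $\Phi_{\zeta}$ of positive order do not involve $\alpha$ or $\beta$, and they are $O(\|\zeta\|)$ because $Z\leqslant T$. The mean value theorem, applied to the components of \eqref{4eq: gradient}, gives
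\[
T|\zeta_1|+T|\zeta_2|\ll|\nabla\Phi_{\zeta}|+Z|\zeta_3|,\qquad Z|\zeta_3|\ll|\nabla\Phi_{\zeta}|+Z|\zeta_1|+Z|\zeta_2|,
\]
with constants independent of $\delta$. Hence $\|\zeta\|\ll|\nabla\Phi_{\zeta}|+\delta\|\zeta\|$. For small $\delta$ this yields $|\nabla\Phi_{\zeta}|\gg\|\zeta\|$, as required.
\end{proof}

\subsection{Estimates for \texorpdfstring{$B(c)$}{B(c)}}

We now take absolute values in \eqref{4eq: B} and use Lemmas \ref{lem: C} and \ref{lem: J}. For given $m_2$, the integer $m_1$ lies in at most one class modulo $c_0$. So $Zm_1/q_0$ runs through a progression of difference $Zc_0/q_0=N/q$, and the sum over these $m_1$ satisfies
\[
\sum_{m_1}\rho\Big(\frac{Zm_1}{q_0}-N\theta-\frac Zu\Big)\ll1+\frac{Tq}N,
\]
uniformly in $m_2$ and $u$. Next, every real number lies in at most $3q_0$ of the intervals $[1/2,2]-m_2/q_0$. Therefore
\[
\sum_{m_2}\int_{1/2}^2\rho\Big(Z\Big(u-\frac{m_2}{q_0}\Big)-N\theta\Big)\nd u\leqslant3q_0\int_{\BR}\rho(Zu)\,\nd u\ll\frac{q_0T}Z.
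\]
Since $N^2q_0/(cqZ)=N/\ell$, we conclude that
\begin{equation}\label{4eq: bound for B}
B(c)\ll(N+Tq)\,\eta(c)\cdot\begin{cases}1/R,&\text{if }q\nmid c,\\1,&\text{if }q\mid c.\end{cases}
\end{equation}

\section{Proof of Theorem \ref{thm: S}}

Choose $K=T^{2/3}$. A positive integer $D$ has at most $X/D$ multiples in $(0,X]$. Also, for $c\leqslant N/K$ we have $\eta(c)\leqslant K^{-1/2}$ unless $c<N/(\delta T)$. Hence
\[
\sum_{\substack{0<c\leqslant N/K\\ D\mid c}}\eta(c)\leqslant\frac N{DK^{3/2}}+\frac N{\delta DT}\ll\frac N{DT}.
\]
We use this with $D=R^2$ in the first case of \eqref{4eq: bound for B}, and with $D=q$ in the second. Since $\sum|a_n|^2\ll N$ and $R^3\leqslant q$, Lemma \ref{lem: key} gives
\[
|S(N)|^2\ll R^2T^{2/3}\bigg(N+(N+Tq)\frac NT\Big(\frac1{R^3}+\frac1q\Big)\bigg)\ll\frac{T^{2/3}qN}R+\frac{N^2}{T^{1/3}R}.
\]
This is \eqref{1eq: S}. \qed

\section{Proof of Corollary \ref{cor}}

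Write $b_n=\lambda_g(n)\chi(n)e(f(n))$. By partial summation, it suffices to bound $\sum_{n\in I}b_n$ for intervals $I\subset[N,2N]$. Fix a smooth function $U$ supported in $[2/3,7/3]$ and equal to $1$ on $[1,2]$. Then
\[
\sum_{n\in I}b_n=\int_0^1\Big(\sum_nb_ne(nx)U\Big(\frac nN\Big)\Big)\Big(\sum_{m\in I}e(-mx)\Big)\nd x.
\]
The first factor is bounded by Theorem \ref{thm: S}, with $\theta+x$ in place of $\theta$. The second has $L^1$-norm $O(\log2N)$. \qed

\section{Proof of Theorem \ref{thm: L}}

Put $T=1+|t|$. Since $p\nmid M$, the twist $g\otimes\chi$ is a newform of weight $k$ and level $Mq^2$ \cite[Proposition 14.20]{IK}. Its approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK}, with the dual sum conjugated, shows that
\[
|L(1/2+it,g\otimes\chi)|\leqslant\sum_{\nu=1,2}\bigg|\sum_{n=1}^{\infty}\frac{\lambda_g(n)\chi(n)}{n^{1/2+it}}V_{\nu}\Big(\frac n{Tq}\Big)\bigg|,
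\]
where $V_1$ and $V_2$ are smooth functions with $x^jV_{\nu}^{(j)}(x)\ll_{g,j}(1+x)^{-2}$ for $j\geqslant0$.

Take a smooth function $U$ supported in $[2/3,2]$ such that $\sum_NU(n/N)=1$ for all $n\geqslant1$, where $N$ runs over $1,2,4,\dots$. Write $t=\pm|t|$ and let $\phi(x)=\mp(\log x)/2\pi$, so that $x^{-it}=e(T\phi(x))x^{\pm i}$. The piece of each sum indexed by $N$ is then $N^{-1/2-it}(1+N/(Tq))^{-2}$ times a sum $S(N)$ with $\theta=0$ and
\[
V(x)=\Big(1+\frac N{Tq}\Big)^2x^{-1/2\pm i}U(x)V_{\nu}\Big(\frac{Nx}{Tq}\Big).
\]
This weight satisfies $V^{(j)}\ll_{g,j}1$, so Theorem \ref{thm: S} yields
\begin{align*}
L(1/2+it,g\otimes\chi)&\ll_gT^{1/3}(q/R)^{1/2}\sum_N\Big(1+\frac N{Tq}\Big)^{-2}\bigg(1+\sqrt{\frac N{Tq}}\bigg)\\
&\ll T^{1/3}(q/R)^{1/2}\log(2Tq).
\end{align*}
As $q/R=p^{\gamma-\lfloor\gamma/3\rfloor}$, this is \eqref{1eq: L}. \qed

\begin{thebibliography}{AHLQ}

\bibitem[Agg]{Agg} K. Aggarwal, \emph{Weyl bound for $\GL(2)$ in $t$-aspect via a simple delta method}, J. Number Theory \textbf{208} (2020), 72--100.

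\bibitem[AHLQ]{AHLQ} K. Aggarwal, R. Holowinsky, Y. Lin, and Z. Qi, \emph{A Bessel delta-method and exponential sums for $\GL(2)$}, Q. J. Math. \textbf{71} (2020); arXiv:1906.05485.

\bibitem[BH]{BH} V. Blomer and G. Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. \textbf{621} (2008), 53--79.

\bibitem[BJN]{BJN} V. Blomer, S. Jana, and P. D. Nelson, \emph{The Weyl bound for triple product $L$-functions}, Duke Math. J. \textbf{172} (2023).

\bibitem[BM]{BM} V. Blomer and D. Mili\'cevi\'c, \emph{$p$-adic analytic twists and strong subconvexity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 561--605.

\bibitem[BMN]{BMN} A. R. Booker, M. B. Milinovich, and N. Ng, \emph{Subconvexity for modular form $L$-functions in the $t$ aspect}, Adv. Math. \textbf{341} (2019); arXiv:1707.01576.

\bibitem[Byk]{Byk} V. A. Bykovski\u{\i}, \emph{A trace formula for the scalar product of Hecke series and its applications}, Zap. Nauchn. Sem. POMI \textbf{226} (1996).

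\bibitem[Das]{Das} A. Dasgupta, \emph{Short second moment bound for $\GL(2)$ $L$-functions in $q$-aspect}, arXiv:2309.14593.

\bibitem[GLiQ]{GLiQ} Z. Gao, C. Li, and Z. Qi, \emph{Hybrid Weyl subconvexity over imaginary quadratic fields}, arXiv:2608.05934.

\bibitem[GLQ]{GLQ} Z. Gao, S. Luo, and Z. Qi, \emph{Hybrid Weyl-type bound for $p$-power twisted $\GL(2)$ $L$-functions}, arXiv:2303.03744.

\bibitem[Goo]{Good} A. Good, \emph{The square mean of Dirichlet series associated with cusp forms}, Mathematika \textbf{29} (1982), 278--295.

\bibitem[Iwa]{Iw} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, Providence, RI, 2004.

\bibitem[JN]{JN} S. Jana and P. D. Nelson, \emph{Analytic newvectors for $\GL_n(\BR)$}, preprint, 2019.

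\bibitem[Jut1]{Jut87} M. Jutila, \emph{Lectures on a Method in the Theory of Exponential Sums}, Tata Inst. Fund. Res. Lectures on Math. and Phys., vol. 80, Springer, Berlin, 1987.

\bibitem[Jut2]{Jut04} M. Jutila, \emph{The spectral mean square of Hecke $L$-functions on the critical line}, Publ. Inst. Math. (Beograd) (N.S.) \textbf{76(90)} (2004), 41--55.

\bibitem[Kha]{Khan} R. Khan, \emph{On subconvexity bounds for twisted $L$-functions}, arXiv:2006.05984.

\bibitem[MS]{MS} R. Munshi and S. K. Singh, \emph{Weyl bound for $p$-power twist of $\GL(2)$ $L$-functions}, Algebra Number Theory \textbf{13} (2019), 1395--1413.

\bibitem[Ven]{Ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
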